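\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\St}{\operatorname{St}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\V}{\mathcal{V}}
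\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{Canonical modules and the collapsing of bundles with singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kempf proved that in characteristic zero the saturation $G\cdot X$ of a variety $X$ with rational singularities, obtained by collapsing a bundle $G\times_P X$, again has rational singularities. L\H{o}rincz obtained analogues in positive characteristic from good filtrations, for linear $X$ and for Borel subgroups $P$. We treat singular fibers and arbitrary parabolics, and show that the deciding condition is a good filtration on the canonical module of $X$. If $X$ is pseudo-rational and both $\kk[G\cdot X]$ and $\omega_X$ have good filtrations, then $G\cdot X$ and the collapsings over all Schubert varieties are Cohen--Macaulay and pseudo-rational. No Frobenius splitting of $X$ is assumed. For cones with an action of $\GL(r)$ in characteristic $p\geq r$, we prove that the condition on $\omega_X$ is also necessary.

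In every positive characteristic, we construct toric $\SL(2)$-varieties with good filtrations whose saturations and quotients are not Cohen--Macaulay. Thus the theorems of Kempf and Boutot do not follow from a good filtration on the coordinate ring alone. We also find a strongly $F$-regular hypersurface in a space of matrices whose saturation is Gorenstein but not $F$-rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field, $G$ a connected reductive group over $\kk$, and $P=L\ltimes U(P)$ a parabolic subgroup containing a Borel subgroup $B$. Take a $G$-module $W$, an $L$-submodule $V\subset W^{U(P)}$, and a closed $L$-stable subvariety $X\subset V$. The saturation $G\cdot X$ is the image of the proper collapsing map $G\times_P X\to W$. Restricting the bundle to a Schubert variety, one gets the closed subvarieties $\ol{BwX}\subset G\cdot X$, with $w$ in the Weyl group $\mc{W}$.

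The value of this construction is that it carries good singularities from a small variety to a large one. When $\cha\kk=0$ and $X$ has rational singularities, so does $G\cdot X$ by Kempf \cite{Kempf}, and so do all $\ol{BwX}$ by L\H{o}rincz \cite[Theorem 1.4]{Lor}. This parallels Boutot's theorem \cite{Boutot} on quotients by reductive groups.

Call an affine variety \emph{good} if its coordinate ring has a good filtration. In positive characteristic, this hypothesis rescues both theorems when the source is a vector space. Hashimoto \cite{Has01}, \cite{Has12} showed that quotients of good representations are strongly $F$-regular. L\H{o}rincz \cite[Theorems 1.2 and 1.4]{Lor} showed that, if $X$ is an $L$-submodule and $G\cdot X$ is good, then $G\cdot X$ is strongly $F$-regular and $\ol{BwX}$ is $F$-rational. For singular $X$, he proved that normality is inherited, as is strong $F$-regularity when $P=B$. The Cohen--Macaulay property, which is the heart of Kempf's theorem, was left open for singular fibers and general $P$.

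We show that it is controlled by a second good filtration, on the canonical module $\omega_X$. Throughout, $V\subset W$ is as in \cite[Section 3]{Lor} (see Section \ref{sec:main}); the basic case is $W=\bigoplus_i\Delta_G(\la_i)$ and $V=\bigoplus_i\Delta_L(\la_i)$, with $\la_i$ dominant weights of $G$. Pseudo-rational varieties include the $F$-rational ones and those with a rational resolution. In characteristic zero they are exactly the varieties with rational singularities.

\begin{theorem}\label{thm:intromain}
Assume that $G\cdot X$ is good, that $X$ is pseudo-rational, and that the $L$-module $\omega_X$ has a good filtration. Then for every $w\in\mc{W}$:
\begin{enumerate}
\item $\ol{BwX}$ is Cohen--Macaulay and pseudo-rational.
\item If $X$ has an $L$-equivariant rational resolution, then $\ol{BwX}$ has a rational resolution.
\end{enumerate}
Moreover, the $G$-module $\omega_{G\cdot X}$ has a good filtration.
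\end{theorem}

By the last assertion, the theorem can be iterated. The hypothesis on $\omega_X$ is automatic for complete intersections in $V$ and for Gorenstein cones (Corollary \ref{cor:gor}).

Our next result shows that this hypothesis is the correct one. By a \emph{$\GL(r)$-cone} we mean an affine $\GL(r)$-variety $X$ of positive dimension with an invariant grading $\kk[X]=\bigoplus_{d\geq0}\kk[X]_d$, where $\kk[X]_0=\kk$. Suppose that $X$ is good. After twisting the action in degree $d$ by $\det^{-ed}$ with $e\gg0$, it has a good saturation $X(e,n)=\GL(n)\cdot X$ for each $n>r$ (see Section \ref{sec:converse}).

\begin{theorem}\label{thm:introconverse}
Let $\cha\kk=p\geq r$, and let $X$ be a good, pseudo-rational $\GL(r)$-cone. For all sufficiently large $e$, the following are equivalent:
\begin{enumerate}
\item $X(e,n)$ is Cohen--Macaulay for every $n>r$.
\item $\omega_X$ has a good filtration.
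\end{enumerate}
\end{theorem}

One might expect (2) to hold whenever the singularities of $X$ are mild enough. In fact, it fails already for cones over Segre--Veronese varieties.

\begin{theorem}\label{thm:introtoric}
Let $\cha\kk=p>0$ and $s\geq1$. There is a good $\GL(2)$-cone $X$, which is a normal toric variety with an isolated singularity, such that:
\begin{enumerate}
\item Some good saturation $\GL(n)\cdot X$ is not Cohen--Macaulay.
\item The ring $R=\kk[X]^{\SL(2)}$ satisfies $\dim R-\depth R\geq s$.
\end{enumerate}
For every $p\geq5$, there is also a good normal toric $\GL(2)$-cone $X'$ of dimension $7$ such that $(X'\git\SL(2),\Delta)$ is not log canonical for any effective $\mathbb{Q}$-divisor $\Delta$.
\end{theorem}

Since normal toric varieties are strongly $F$-regular, neither of the theorems of Hashimoto and L\H{o}rincz extends from vector spaces to strongly $F$-regular good varieties. Finally, the conclusion of Theorem \ref{thm:intromain} cannot be improved to $F$-rationality, even for hypersurfaces in a space of matrices.

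\begin{theorem}\label{thm:introhyp}
Let $\cha\kk=p>0$ and $\ell=2p^2-2$. In the space of $2\times\ell$ matrices with rows $(x_i)$ and $(y_i)$, let $X$ be the zero set of
\[
f=\sum_{\substack{K\subset\{1,\dots,\ell\}\\ |K|=\ell/2}}\ \prod_{i\in K}x_i\prod_{j\notin K}y_j .
\]
Then $X$ is strongly $F$-regular. For $n\geq3$, its saturation $\GL(n)\cdot X$ in the space of $n\times\ell$ matrices is good and pseudo-rational, but not $F$-pure. For $n=p^2-1$, it is Gorenstein and not $F$-rational.
\end{theorem}

In particular, Theorem \ref{thm:intromain} cannot be proved by splitting $G\cdot X$. Instead, we locate the highest weights of $\omega_X$ by contracting top forms with vector fields and evaluating along suitable valuations (Proposition \ref{prop:weights}). This reduces the problem to Kodaira vanishing on Schubert varieties.

Two questions are not settled here. We do not know whether Theorem \ref{thm:introconverse} holds for $p<r$. We also prove no positive result for quotients: we do not know whether $X\git L$ is Cohen--Macaulay when $X$ is strongly $F$-regular and both $\kk[X]$ and $\omega_X$ have good filtrations.

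\section{Preliminaries}

Varieties are irreducible, and modules over algebraic groups are rational and of countable dimension.

\subsection{Reductive groups and Schubert varieties}\label{sec:schubert}

We keep the conventions of \cite{Lor}. Fix a maximal torus $T\subset B$. The roots of $B$ are the positive roots, $S$ is the set of simple roots, and $X(T)_+$ is the set of dominant weights. For $I\subset S$, we write $P_I=L_I\ltimes U_I$ for the standard parabolic, $U_I^-$ for the opposite unipotent radical, and $\mc{W}^I$ for the set of minimal coset representatives. The Schubert variety $\ol{BwP}/P$ is denoted by $X(w)_P$.

A $P$-module $M$ defines a homogeneous sheaf $\V(M)$ on $G/P$, and we put $\LL(\la)=\V(\kk_{-\la})$. The dual Weyl module $\nabla_G(\la)=H^0(G/B,\LL(\la))$ has lowest weight $-\la$, and its dual is the Weyl module $\Delta_G(\la)$. The line bundle $\LL(\la)$ is defined and ample on $G/P_J$ when $\langle\la,\al^\vee\rangle$ is zero for $\al\in J$ and positive for $\al\in S\setminus J$.

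We use the following facts about a Schubert variety $\Sigma$, in any characteristic \cite[Chapters 1--3]{BK}.
\begin{itemize}
\item[(S1)] $\Sigma$ is normal and Cohen--Macaulay, and its Bott--Samelson resolutions are rational.
\item[(S2)] $H^i(\Sigma,\LL(\la))=0$ for $i>0$ and $\la$ dominant. If $\LL(\la)$ is ample, then also $H^i(\Sigma,\omega_\Sigma\oo\LL(\la))=0$ for $i>0$.
\item[(S3)] If $\pi\colon\widetilde\Sigma\to\Sigma$ is a surjection of Schubert varieties induced by a projection of flag varieties, then $\RR\pi_*\OO_{\widetilde\Sigma}=\OO_\Sigma$.
\end{itemize}

\subsection{Classes of singularities}

For a normal variety $X$ of dimension $d$, we let $\omega_X$ be the sheaf of rational $d$-forms that are regular on the smooth locus $X^\circ$. When $X$ is affine, we identify it with its module of sections. A valuation $v$ of $\kk(X)$ is \emph{divisorial} if it is a positive multiple of the order along a prime divisor on a normal birational model. A form is \emph{regular along $v$} if it comes from a K\"ahler form of the valuation ring $\OO_v$. By Abhyankar's inequality, the restriction of a divisorial valuation to a subfield containing $\kk$ is either divisorial or trivial.

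A variety $X$ is \emph{pseudo-rational} \cite{LT} if it is normal and Cohen--Macaulay, and $f_*\omega_Y=\omega_X$ for all proper birational $f\colon Y\to X$ with $Y$ normal. The last condition says that a section of $\omega_X$ on an open set is regular along every divisorial valuation centered in that set. A resolution $f\colon Y\to X$ is \emph{rational} if $\RR f_*\OO_Y=\OO_X$ and $R^if_*\omega_Y=0$ for $i>0$. Varieties with a rational resolution are pseudo-rational, and so are $F$-rational varieties \cite{Smith}. For $F$-singularities we refer to \cite{HH} and \cite{Fedder}. Recall that a Gorenstein variety is $F$-rational if and only if it is strongly $F$-regular, in which case it is $F$-pure.

\begin{lemma}\label{lem:product}
A product of pseudo-rational varieties is pseudo-rational.
\end{lemma}

\begin{proof}
We may take $X$ and $Y$ affine. The product is normal and Cohen--Macaulay, and $\omega_{X\times Y}$ is spanned by the forms $\eta\wedge\eta'$ with $\eta\in\omega_X$ and $\eta'\in\omega_Y$. Let $v$ be a divisorial valuation centered on $X\times Y$. Then $\eta$ and $\eta'$ come from the subrings $\OO_v\cap\kk(X)$ and $\OO_v\cap\kk(Y)$, so $\eta\wedge\eta'$ is regular along $v$.
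\end{proof}

Let $q\colon Z\to Y$ be a proper map with $Z$ Cohen--Macaulay and $\RR q_*\OO_Z=\OO_Y$. By Grothendieck duality, the dualizing complex of $Y$ is
\begin{equation}\label{eq:duality}
\omega_Y^\bullet\cong\RR q_*\omega_Z[\dim Z].
\end{equation}
Hence $Y$ is Cohen--Macaulay if and only if $\RR q_*\omega_Z$ is concentrated in one degree. That degree is then $\dim Z-\dim Y$.

\subsection{Good filtrations}\label{sec:good}

A \emph{good filtration} is an exhaustive ascending filtration whose factors are dual Weyl modules. A $G$-module $M$ has one if and only if $H^i(G,M\oo\nabla_G(\la))=0$ for all $i>0$ and $\la\in X(T)_+$ \cite[II.4.16]{Jan}. In that case, $\nabla_G(\la)$ occurs as a factor exactly when $M$ has a non-zero vector of weight $-\la$ fixed by the opposite maximal unipotent subgroup. Modules with good filtrations are closed under direct summands and tensor products \cite{Mathieu}. The functor of $U_I^-$-invariants is exact on them, and sends $\nabla_G(\la)$ to $\nabla_{L_I}(\la)$ \cite{Donkin}.

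Let $L=L_I$, let $N\subset L$ be the maximal unipotent subgroup with negative roots, and let $A$ be the coordinate ring of a good affine $L$-variety. Following Popov \cite{Popov} and Grosshans \cite{Gro92}, the algebra $A$ has an $L$-stable multiplicative filtration such that $\gr A$ is finitely generated, $\dim\gr A=\dim A$, and
\begin{equation}\label{eq:gr}
\gr A\cong\bigoplus_\la A^N_{-\la}\oo\nabla_L(\la).
\end{equation}
Here $L$ acts on the second factors, which multiply as sections of line bundles.

\subsection{Cohomology of bundles on Grassmannians}

Let $E=\kk^r$ and $D=\bigwedge^rE^*$. We call a $\GL(r)$-module \emph{polynomial} if it is so with respect to $E^*$. It has \emph{degree $m\in\mathbb{Z}$} if a scalar $t$ acts by $t^{-m}$. On the Grassmannian $\Gr(r,n)$, the sheaf $\V(E)=\mc{R}$ is the tautological subbundle, $\V(D)=\OO(1)$, and the canonical sheaf is $\OO(-n)$. The vanishing used in the next proof appears in \cite{BLV}.

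\begin{lemma}\label{lem:compare}
Let $n>r$, and let $M$ be a finite-dimensional $\GL(r)$-module of degree $m$ such that $M\oo D^{n-r}$ is polynomial. Then for all $i$,
\[
H^i(\Gr(r,n),\V(M))\cong H^i\bigl(\SL(r),\,M\oo\Sym^m(E^{\oplus n})\bigr).
\]
If $M$ is non-zero and polynomial, then $H^0(\Gr(r,n),\V(M))\neq0$.
\end{lemma}

\begin{proof}
The non-injective maps have codimension $n-r+1\geq2$ in $\Hom(E,\kk^n)$. So the sections of $\V(M)$ are the $\GL(r)$-equivariant morphisms $\Hom(E,\kk^n)\to M$, which is the case $i=0$. If $M$ is polynomial, every equivariant map from the invertible elements of $\Hom(E,\kk^r)$ to $M$ extends to $\Hom(E,\kk^r)$. This gives the last claim.

Both sides are $\delta$-functors on the category of modules in the statement. Each such module embeds in one whose good filtration has factors $\nabla(\la)$ with $\la_r\geq r-n$, because polynomial modules embed in sums of tensor products of symmetric powers of $E^*$. It therefore suffices to see that both sides vanish on these $\nabla(\la)$ for $i>0$.

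On the right, the coefficient module has a good filtration. On the left, we have the cohomology of $\LL(\la)$ on the variety of flags $R_1\subset\dots\subset R_r\subset\kk^n$. If $\la_r\geq0$, we apply (S2). If $r-n\leq\la_r<0$, then $\LL(\la)$ has no cohomology on the fibers $\mathbb{P}^{n-r}$ of the map that forgets $R_r$.
\end{proof}

\section{Main results}\label{sec:main}

Fix $P=P_I$, put $L=L_I$, and let $N\subset L$ be as in Section \ref{sec:good}. Let $W$ be a finite-dimensional $G$-module and $V\subset W^{U_I}$ an $L$-submodule such that the restriction map $(W^*)^{U_I^-}\to V^*$ is onto. For a closed $L$-stable subvariety $X\subset V$ and $w\in\mc{W}^I$, consider the collapsing
\[
q\colon Z_w=\ol{BwP}\times_PX\longrightarrow\ol{BwX}.
\]
We denote by $\Gamma=\{\la\mid\kk[X]^N_{-\la}\neq0\}$ the weight monoid of $X$. We need the following results from \cite[Remark 3.5, Theorems 3.6 and 3.10]{Lor}.

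\begin{proposition}[L\H{o}rincz]\label{prop:lor}
We have $\Gamma\subset X(T)_+$. The variety $G\cdot X$ is good if and only if $X$ is good and $\kk[W]\to H^0(G\times_PX,\OO)$ is onto. In that case, $\RR q_*\OO_{Z_w}=\OO_{\ol{BwX}}$ for all $w\in\mc{W}^I$, and $\ol{BwX}$ is normal if $X$ is.
\end{proposition}

\subsection{Weights of the canonical module}

In this subsection $X$ can be any good affine $L$-variety, with weight monoid $\Gamma$. Let $\Psi$ be the set of positive roots $\beta$ of $L$ with $\langle\Gamma,\beta^\vee\rangle\neq0$, and put
\[
\delta=\sum_{\beta\in\Psi}\beta .
\]
Thus $\Psi$ is the set of roots in the unipotent radical of a parabolic subgroup $Q_L\subset L$. The simple roots of the Levi subgroup of $Q_L$ are those orthogonal to $\Gamma$.

Contraction with the vector fields of a group action is a classical way of computing canonical modules of invariant rings in characteristic zero; see \cite{Knop}. In the next proof, the good filtration ensures that the contraction does not vanish.

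\begin{proposition}\label{prop:weights}
Assume that $X$ is good and pseudo-rational. Let $\eta\in\omega_X$ be a non-zero $N$-invariant form of weight $-\mu$, and put $\nu=\mu+\delta$.
\begin{itemize}
\item[(a)] The weight $\nu$ lies in the group $\mathbb{Z}\Gamma$.
\item[(b)] Let $\gamma$ be a cocharacter of $T$ that is non-positive on the positive roots of $L$, non-negative on $\Gamma$, and not identically zero on $\Gamma$. Then $\langle\nu,\gamma\rangle>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $A=\kk[X]$, $K=\kk(X)$, $d=\dim X$, $m=\dim A^N$ and $r=|\Psi|$. Let $\mathfrak{n}\subset\operatorname{Lie}N$ be the sum of the root spaces for $-\Psi$. A basis of root vectors of $\mathfrak{n}$ gives vector fields $\xi_1,\dots,\xi_r$ on $X$.

We first show that the $\xi_i$ are linearly independent over $K$, and that $d=m+r$. Choose $\la\in\Gamma$ with $\LL(\la)$ ample on $L/Q_L$. By (\ref{eq:gr}), the domain $\gr A$ contains the section ring $C=\bigoplus_{j\geq0}\nabla_L(j\la)$. The group with Lie algebra $\mathfrak{n}$ acts simply transitively on the big cell of $L/Q_L$. Hence the derivations $\xi_i$ are independent on $\kk(L/Q_L)$, and so on $C$. We can thus find homogeneous $\bar f_1,\dots,\bar f_r\in\gr A$ with $\det(\xi_i\bar f_j)\neq0$. The $\xi_i$ preserve the filtration of $A$, so any lifts $f_j\in A$ satisfy $\det(\xi_if_j)\neq0$. This proves independence. It also follows from (\ref{eq:gr}) that $\Spec\gr A$ is birational to $\Spec A^N\times L/Q_L$, which gives $d=m+r$.

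As $N$ is unipotent, we have $K^N=\Frac A^N$. The extension $K/K^N$ is separable, as is any field over the fixed field of a group of automorphisms. We can therefore choose $g_j\in A^N_{-\la_j}$, for $1\leq j\leq m$, with $dg_1\wedge\dots\wedge dg_m\neq0$ in $\Omega^m_{K/\kk}$. Since $d=m+r$, the $dg_j$ span the annihilator of $\xi_1,\dots,\xi_r$. The $m$-form $\theta=\iota_{\xi_1}\cdots\iota_{\xi_r}\eta$ is non-zero and is killed by each contraction $\iota_{\xi_i}$, so
\begin{equation}\label{eq:theta}
\theta=h\cdot\dlog g_1\wedge\dots\wedge\dlog g_m,\qquad\text{with }h\in K^\times.
\end{equation}
The line $\bigwedge^r\mathfrak{n}$ is fixed pointwise by $N$ and has weight $-\delta$. Hence $\theta$, and with it $h$, is $N$-invariant of weight $-\nu$. A weight vector in $\Frac A^N$ is a ratio of weight vectors in $A^N$. This proves (a).

We turn to (b). If $-\chi$ is a weight of $A$, then $\chi$ is obtained from an element of $\Gamma$ by subtracting positive roots of $L$, so $\langle\chi,\gamma\rangle\geq0$. Therefore the action of $\gamma$ extends to $t=0$, and we get a dominant morphism
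\[
a\colon N\times\mathbb{A}^1\times X^\circ\longrightarrow X,\qquad a(u,t,x)=u\,\gamma(t)\,x .
\]
Let $H$ be the divisor $\{t=0\}$, and let $v$ be the restriction of $\operatorname{ord}_H$ to $K$. It is non-negative on $A$, and takes the value $\langle\la,\gamma\rangle$ on the non-zero elements of $A^N_{-\la}$. So $v$ is non-trivial, and hence is a divisorial valuation centered on $X$. As $X$ is pseudo-rational, $\eta$ is regular along $v$. If $z$ is a uniformizer, we can write
\[
\eta=z\varphi\,\dlog z\wedge dy_2\wedge\dots\wedge dy_d,\qquad\text{with }\varphi,y_2,\dots,y_d\in\OO_v.
\]
At the generic point of $H$, the function $a^*z$ is a unit times a positive power of $t$. It follows that $a^*\eta\in t\cdot\Omega^d(\log H)$ there.

Each $\xi_i$ lifts along $a$ to a right-invariant vector field on the factor $N$, and contraction with such a field preserves $t\cdot\Omega^\bullet(\log H)$. Thus $a^*\theta\in t\cdot\Omega^m(\log H)$. On the other hand, (\ref{eq:theta}) gives
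\[
a^*\theta=t^{\langle\nu,\gamma\rangle}\,h(x)\,\bigwedge_{j=1}^m\bigl(\dlog g_j(x)+\langle\la_j,\gamma\rangle\dlog t\bigr).
\]
As a section of $\Omega^m(\log H)$, this has order exactly $\langle\nu,\gamma\rangle$ along $H$, because $\bigwedge_j\dlog g_j(x)\neq0$. We conclude that $\langle\nu,\gamma\rangle\geq1$.
\end{proof}

\subsection{Singularities of Schubert collapsings}

We return to $X\subset V\subset W$, and set
\[
J=\{\al\in S\mid\langle\Gamma,\al^\vee\rangle=0\},\qquad Q=P_{I\cap J}.
\]
Then $Q\cap L=Q_L$, and we have projections
\[
G/P\xleftarrow{\ \sigma\ }G/Q\xrightarrow{\ \pi\ }G/P_J .
\]
The map $\sigma$ is smooth, with fiber $L/Q_L$ and relative canonical sheaf $\LL(-\delta)$. For $w\in\mc{W}^I$, consider the Schubert varieties $\widetilde\Sigma_w=\sigma^{-1}(X(w)_P)$ and $\Sigma_w=\pi(\widetilde\Sigma_w)$, and put
\[
c(w)=\dim\widetilde\Sigma_w-\dim\Sigma_w .
\]
The next result extends \cite[Proposition 4.5]{Lor}, where $X$ is linear and the vanishing is deduced from the Cohen--Macaulay property. We argue in the opposite direction.

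\begin{theorem}\label{thm:vanishing}
Assume that $X$ is good and pseudo-rational, and that $\omega_X$ has a good filtration. Then $H^i(Z_w,\omega_{Z_w})=0$ for $i\neq c(w)$. The module $H^{c(w)}(Z_w,\omega_{Z_w})$ has a filtration with factors
\[
H^0\bigl(\Sigma_w,\,\omega_{\Sigma_w}\oo\LL(\mu+\delta)\bigr),
\]
one for each factor $\nabla_L(\mu)$ in a good filtration of $\omega_X$.
\end{theorem}

\begin{proof}
Let $\nabla_L(\mu)$ be a factor of $\omega_X$, and put $\nu=\mu+\delta$. There is a non-zero $N$-invariant form of weight $-\mu$, so Proposition \ref{prop:weights} applies. We claim that $\LL(\nu)$ is an ample line bundle on $G/P_J$. Take $\al\in S$.
\begin{itemize}
\item If $\al\in J$, then $\langle\nu,\al^\vee\rangle=0$ by Proposition \ref{prop:weights} (a).
\item If $\al\in I\setminus J$, then $\langle\mu,\al^\vee\rangle\geq0$ and $\langle\delta,\al^\vee\rangle>0$.
\item If $\al\notin I\cup J$, then $\al^\vee$ is non-positive on the positive roots of $L$. It is non-negative on $\Gamma$ by Proposition \ref{prop:lor}, and not identically zero there. So $\langle\nu,\al^\vee\rangle>0$ by Proposition \ref{prop:weights} (b).
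\end{itemize}
This proves the claim. In particular, $\mu=\nu-\delta$ is a character of $Q$.

By Kempf vanishing on the fibers of $\sigma$, we have $\RR\sigma_*\LL(\mu)=\V(\nabla_L(\mu))$, compatibly with restriction to $X(w)_P$. Further, $\omega_{\widetilde\Sigma_w}=\sigma^*\omega_{X(w)_P}\oo\LL(-\delta)$. By (S1), (S3) and (\ref{eq:duality}), we have $\RR\pi_*\omega_{\widetilde\Sigma_w}=\omega_{\Sigma_w}[-c(w)]$. Therefore
\begin{align*}
H^i\bigl(X(w)_P,\ \omega_{X(w)_P}\oo\V(\nabla_L(\mu))\bigr)
&\cong H^i\bigl(\widetilde\Sigma_w,\ \omega_{\widetilde\Sigma_w}\oo\LL(\nu)\bigr)\\
&\cong H^{i-c(w)}\bigl(\Sigma_w,\ \omega_{\Sigma_w}\oo\LL(\nu)\bigr).
\end{align*}
By (S2), this vanishes for $i\neq c(w)$.

The map $Z_w\to X(w)_P$ is affine and locally trivial with fiber $X$. The direct image of $\omega_{Z_w}$ under it is $\omega_{X(w)_P}\oo\V(\omega_X)$. The result now follows by induction along a good filtration of $\omega_X$, as cohomology commutes with direct limits.
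\end{proof}

We can always arrange that $c(w)=0$.

\begin{lemma}\label{lem:birational}
Assume that $G\cdot X$ is good. For each $w\in\mc{W}^I$, there is $w'\in\mc{W}^I$ with $\ol{Bw'X}=\ol{BwX}$ and $c(w')=0$.
\end{lemma}

\begin{proof}
A reduced word for $w$ gives minimal parabolics $P_1,\dots,P_k$ with $\ol{BwP}=P_1\cdots P_kP$. Then $\Sigma_w=P_1\cdots P_k\cdot\Sigma_1$, where $\Sigma_1\cong P/Q$ corresponds to the identity of $\mc{W}$. Apply the factors from right to left. Each one either preserves the current Schubert variety or raises its dimension by one. Omit the factors of the first kind, and suppose that $k'$ remain. Their product with $P$ is $\ol{Bw'P}$ for some $w'\leq w$ in $\mc{W}^I$. We have $\Sigma_{w'}=\Sigma_w$ and
\[
\dim\widetilde\Sigma_{w'}\leq k'+\dim P/Q=\dim\Sigma_{w'},
\]
so $c(w')=0$.

For $\la\in\Gamma$, the sheaf $\V(\nabla_L(\la))$ has no higher cohomology on $X(w)_P$, and its sections are $H^0(\Sigma_w,\LL(\la))$, by (S2) and (S3). The same holds for $w'$. Using a good filtration of $\kk[X]$, we see that restriction from $X(w)_P$ to $X(w')_P$ is bijective on sections of $\V(\kk[X])$. By Proposition \ref{prop:lor}, this is the map $\kk[\ol{BwX}]\to\kk[\ol{Bw'X}]$.
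\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intromain}]
We may assume that $w\in\mc{W}^I$. By Proposition \ref{prop:lor}, the variety $X$ is good and $\ol{BwX}$ is normal. By (S1) and Lemma \ref{lem:product}, the variety $Z_w$ is pseudo-rational. Theorem \ref{thm:vanishing} and (\ref{eq:duality}) now show that $\ol{BwX}$ is Cohen--Macaulay, with
\[
\dim\ol{BwX}=\dim Z_w-c(w),\qquad\omega_{\ol{BwX}}\cong H^{c(w)}(Z_w,\omega_{Z_w}).
\]
When $X(w)_P=G/P$, we have $\Sigma_w=G/P_J$, and the factors in Theorem \ref{thm:vanishing} are dual Weyl modules or zero. Hence $\omega_{G\cdot X}$ has a good filtration.

For the remaining claims, we may assume by Lemma \ref{lem:birational} that $c(w)=0$. Then $q$ is generically finite with $q_*\OO_{Z_w}=\OO_{\ol{BwX}}$, so it is birational. Moreover $q_*\omega_{Z_w}=\omega_{\ol{BwX}}$. Every valuation centered on $\ol{BwX}$ has a center on $Z_w$, so $\ol{BwX}$ is pseudo-rational.

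Finally, let $\widetilde X\to X$ be an $L$-equivariant rational resolution, and take $P_1,\dots,P_k$ as in the proof of Lemma \ref{lem:birational}. The map
\[
P_1\times_B\dots\times_BP_k\times_B\widetilde X\longrightarrow Z_w
\]
is locally a product of rational resolutions. Its composition with $q$ is a rational resolution of $\ol{BwX}$.
\end{proof}

\subsection{Necessity of the condition on the canonical module}\label{sec:converse}

Let $X$ be a good $\GL(r)$-cone with coordinate ring $A=\bigoplus_dA_d$. Twist the action through the grading, so that $A_d$ is replaced by $A_d[e]=A_d\oo D^{ed}$. Since $A$ is finitely generated, for $e\gg0$ all the modules $A_d[e-1]$ are polynomial. We only consider such $e$.

For $n>r$, let $G=\GL(n)$ and let $P$ be the stabilizer of $\kk^r$. The second factor of $L=\GL(r)\times\GL(n-r)$ acts trivially on $X$. Put
\[
R_d=H^0(\Gr(r,n),\V(A_d[e])),\qquad R=\bigoplus_dR_d,\qquad X(e,n)=\Spec R.
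\]

\begin{lemma}\label{lem:realize}
There are modules $V\subset W$ as at the beginning of this section, and a closed $L$-embedding $X\subset V$, such that $G\cdot X=X(e,n)$. This saturation is good.
\end{lemma}

\begin{proof}
The algebra $R=(\kk[G]^{U_I}\oo A[e])^L$ is finitely generated by \cite{Gro83}, say in degrees at most $d_0$. The factors of a good filtration of $A[e]$ have $G$-dominant weights, so they induce a good filtration of $R$. By Section \ref{sec:good}, evaluation at the base point $R\to A[e]$ restricts to an isomorphism on $R^{U_I^-}$. Hence we may take $W^*=\bigoplus_{1\leq d\leq d_0}R_d$ and $V^*=\bigoplus_{1\leq d\leq d_0}A_d[e]$. The map $\kk[W]\to R$ is onto, and we conclude by Proposition \ref{prop:lor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introconverse}]
Twisting by characters preserves good filtrations, so (2) implies (1) by Theorem \ref{thm:intromain}.

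For the converse, write $\omega_X=\bigoplus_d\omega_d$. Proposition \ref{prop:weights} (b), applied to $\GL(r)\times\mathbb{G}_m$ and the cocharacter of the grading, shows that $\omega_d=0$ for $d\leq0$. With $Z=G\times_PX$, we have
\begin{equation}\label{eq:omegaZ}
H^i(Z,\omega_Z)=\bigoplus_{d\geq1}H^i\bigl(\Gr(r,n),\V(\omega_d\oo D^{ed-n})\bigr).
\end{equation}
As $\omega_X$ is a finite $A$-module, $\omega_d\oo D^{ed-n}$ is polynomial for $d\gg0$. Thus $H^0(Z,\omega_Z)\neq0$ by Lemma \ref{lem:compare}. In view of (\ref{eq:duality}), it is enough to find $n$ and $i>0$ for which (\ref{eq:omegaZ}) is non-zero, assuming that (2) fails.

In that case, some $\omega_d$ has a summand $M$, of a single degree $m_0$ as a $\GL(r)$-module, with no good filtration for $\SL(r)$. Every dual Weyl module has a finite left resolution by tilting modules \cite[Chapter II.E]{Jan}. So $H^i(\SL(r),M\oo M')\neq0$ for some $i>0$ and some indecomposable tilting module $M'$. Now $M'$ is a summand of a tensor product of modules $\bigwedge^jE$ with $j<r\leq p$, and each of these is a summand of $E^{\oo j}$. Hence
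\[
H^i(\SL(r),M\oo E^{\oo m})\neq0\qquad\text{for some }m\geq0 .
\]
The scheme-theoretic center of $\SL(r)$ must act trivially on $M\oo E^{\oo m}$, so $t=(m-m_0)/r$ is an integer.

Put $n=ed-t$. For $e\gg0$, we have $n>\max(m,r)$, and $(M\oo D^t)\oo D^{n-r}=M\oo D^{ed-r}$ is polynomial. Lemma \ref{lem:compare} gives
\[
H^i\bigl(\Gr(r,n),\V(M\oo D^{ed-n})\bigr)\cong H^i\bigl(\SL(r),M\oo\Sym^m(E^{\oplus n})\bigr).
\]
This is non-zero, because $E^{\oo m}$ is a summand of $\Sym^m(E^{\oplus n})$.
\end{proof}

\section{Special cases and applications}

\subsection{Gorenstein fibers}

\begin{corollary}\label{cor:gor}
Assume that $G\cdot X$ is good and that $X$ is pseudo-rational with $\omega_X\cong\OO_X$. Then $\ol{BwX}$ is Cohen--Macaulay and pseudo-rational for all $w\in\mc{W}$.
\end{corollary}

\begin{proof}
Let $\eta$ generate $\omega_X$. Then $g\cdot\eta=u(g,\cdot)\,\eta$ for a unit $u$ on $L\times X$ with $u(1,\cdot)=1$. By Rosenlicht's lemma, $u$ is a character of $L$. So $\omega_X$ is a twist of $\kk[X]$ by a character, and Theorem \ref{thm:intromain} applies.
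\end{proof}

This covers all $F$-rational complete intersections in $V$, and all $F$-rational Gorenstein cones, whose saturation is good. For the rest of the paper, $\cha\kk=p>0$.

\subsection{Segre--Veronese cones}

In this subsection $E=\kk^2$, and $H^i(M)$ stands for $H^i(\SL(2),M)$. We write $\nabla(m)=\Sym^mE$, $\St=\nabla(p-1)$ and $\Lambda=\nabla(p-2)$, and we let $M^{(1)}$ be the Frobenius twist of $M$. Since $\St\oo\nabla(s)^{(1)}\cong\nabla(ps+p-1)$ \cite[II.3.19]{Jan}, the module $\St\oo M^{(1)}$ has a good filtration whenever $M$ does. The exact sequences used below are standard; compare \cite{Parker}.

\begin{lemma}\label{lem:sl2}
Let $a\geq1$.
\begin{itemize}
\item[(a)] If $M$ has a good filtration, then $H^i(\nabla(a)^{(1)}\oo M)=0$ for $i>a$.
\item[(b)] If $j\equiv a\pmod 2$, then $H^a(\nabla(a)^{(1)}\oo\Lambda^{\oo j})\neq0$.
\item[(c)] If $b\geq pa+(p-2)\ell$, then $\nabla(a)^{(1)}\oo\Sym^b(E^{\oplus\ell})$ has a good filtration.
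\end{itemize}
\end{lemma}

\begin{proof}
The inclusion of $p$-th powers gives an exact sequence
\[
0\to\nabla(a)^{(1)}\to\nabla(pa)\to\nabla(a-1)^{(1)}\oo\Lambda\to0 .
\]
If $M$ has a good filtration and $i\geq2$, we get
\[
H^i(\nabla(a)^{(1)}\oo M)\cong H^{i-1}(\nabla(a-1)^{(1)}\oo\Lambda\oo M).
\]
Part (a) follows by induction, and the group in (b) is isomorphic to $H^1(\nabla(1)^{(1)}\oo\Lambda^{\oo(a-1+j)})$. The module $\Lambda$ is simple and self-dual, of dimension prime to $p$. So $\kk$ is a summand of $\Lambda\oo\Lambda$, and $\Lambda$ is a summand of each of its odd tensor powers. Finally, $H^1(\nabla(1)^{(1)}\oo\Lambda)$ is the cokernel of the map from $H^0(\nabla(p)\oo\Lambda)=0$ to $H^0(\Lambda\oo\Lambda)=\kk$. This proves (b).

For (c), we must show that
\[
H^i\bigl(\nabla(a)^{(1)}\oo\nabla(m_1)\oo\dots\oo\nabla(m_\ell)\oo M\bigr)=0
\]
whenever $i>0$, $\sum m_j=b$, and $M$ has a good filtration. Write $m_j=ps_j+r_j$ with $0\leq r_j<p$. If some $r_j=p-1$, then $\nabla(a)^{(1)}\oo\nabla(m_j)=\St\oo(\nabla(a)\oo\nabla(s_j))^{(1)}$ has a good filtration, and we are done. Otherwise all $r_j\leq p-2$, and so $\sum s_j\geq a$.

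Let $s\geq1$ and $0\leq r\leq p-2$. The module $\nabla(ps-1)\oo\nabla(r+1)$ has a good filtration with factors $\nabla(ps+r-2j)$, for $0\leq j\leq r+1$. Only the two extreme weights are linked to $ps+r$. Hence this module has a direct summand $C$ that fits into an exact sequence
\[
0\to\nabla\bigl(p(s-1)+(p-2-r)\bigr)\to C\to\nabla(ps+r)\to0 .
\]
Since $\nabla(ps-1)=\St\oo\nabla(s-1)^{(1)}$, the module $\nabla(a)^{(1)}\oo C$ has a good filtration. So the group in question does not change if we raise $i$ by one and replace a pair $(s_j,r_j)$ with $s_j\geq1$ by $(s_j-1,\,p-2-r_j)$. After $a$ such steps we reach a group $H^{i+a}(\nabla(a)^{(1)}\oo M')$, where $M'$ has a good filtration. It vanishes by (a).
\end{proof}

For $a,b\geq1$ and $\ell\geq3$, consider the $\GL(2)$-cone
\[
X_{a,b,\ell}=\Spec\bigoplus_{d\geq0}\nabla(ad)^{(1)}\oo\Sym^{bd}(E^{\oplus\ell}).
\]
This is the cone over $\mathbb{P}^1\times\mathbb{P}^{2\ell-1}$ embedded by $\OO(a,b)$, with the group acting on $\mathbb{P}^1$ through Frobenius. It is a normal toric variety with an isolated singularity. By Lemma \ref{lem:sl2} (c), it is good as soon as
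\begin{equation}\label{eq:goodbound}
b\geq pa+(p-2)\ell .
\end{equation}

To describe its quotient, assume that $b=pa+2c$ for an integer $c>0$. Let $Y\to\Gr(2,\ell)$ be the bundle of lines in the Frobenius pull-back of $\mc{R}$. This is a homogeneous space with non-reduced stabilizer. Such spaces were used by Lauritzen \cite{Lau} and Totaro \cite{Tot} to violate Kodaira vanishing.

Write $\OO(u,v)$ for the tensor product of the relative sheaf $\OO_Y(u)$ with the pull-back of $\OO(v)$. For $u\geq0$, its derived direct image on $\Gr(2,\ell)$ is $\V((\Sym^uE^*)^{(1)}\oo D^v)$. We have
\[
\omega_Y=\OO(-2,\,p-\ell).
\]
The sheaf $\mc{H}=\OO(a,c)$ is ample, since $Y\subset\mathbb{P}^{\ell-1}\times\Gr(2,\ell)$. The case $i=0$ of Lemma \ref{lem:compare} gives an isomorphism of algebras
\begin{equation}\label{eq:quotient}
\kk[X_{a,b,\ell}]^{\SL(2)}\cong\bigoplus_{d\geq0}H^0(Y,\mc{H}^d).
\end{equation}

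\begin{proof}[Proof of Theorem \ref{thm:introtoric}]
Choose an even integer $a\geq s+2$, and put $\ell=pa$, $b=p\ell$ and $X=X_{a,b,\ell}$. Then (\ref{eq:goodbound}) holds, and $c=p(\ell-a)/2$ is a positive integer. The degree one part of $\omega_X$ is
\[
\omega_1=\nabla(a-2)^{(1)}\oo\Sym^{(p-2)\ell}(E^{\oplus\ell}).
\]
It has $\nabla(a-2)^{(1)}\oo\Lambda^{\oo\ell}$ as a summand. By Lemma \ref{lem:sl2} (b), we have $H^{a-2}(\omega_1)\neq0$. So $\omega_X$ has no good filtration, and (1) follows from Theorem \ref{thm:introconverse} with $r=2$.

Next, $\omega_Y\oo\mc{H}=\OO(a-2,\,c+p-\ell)$. We have $c+p-\ell\geq2-\ell$ and $p(a-2)+2(c+p-\ell)=(p-2)\ell$. So Lemma \ref{lem:compare} applies, and yields
\[
H^{a-2}(Y,\omega_Y\oo\mc{H})\cong H^{a-2}(\omega_1)\neq0 .
\]
By Serre duality, $H^j(Y,\mc{H}^{-1})\neq0$ for $j=\dim Y-(a-2)>0$. This is a graded piece of the local cohomology module $H^{j+1}_{\mathfrak{m}}(R)$ of the ring $R$ in (\ref{eq:quotient}). Hence $\dim R-\depth R\geq a-2\geq s$, which proves (2).

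Finally, let $p\geq5$ and $X'=X_{1,5p,3}$. This cone has dimension $7$ and satisfies (\ref{eq:goodbound}), with $c=2p$. For $j>0$, the direct image of $\omega_Y^{-j}=\OO(2j,\,j(3-p))$ is a subsheaf of $\V(\Sym^{2pj}E^*\oo D^{j(3-p)})$. The latter has no sections, as its weight is not dominant. So $-K_Y$ is not $\mathbb{Q}$-linearly equivalent to an effective divisor.

Suppose that $(X'\git\SL(2),\Delta)$ is log canonical. By (\ref{eq:quotient}), the total space of $\mc{H}^{-1}$ resolves the quotient, with exceptional divisor $Y$. Let $\varepsilon\geq0$ be the log discrepancy of $Y$, and $\widetilde\Delta$ the strict transform of $\Delta$. Adjunction gives $-K_Y\sim_{\mathbb{Q}}\widetilde\Delta|_Y+\varepsilon\mc{H}$, a contradiction.
\end{proof}

\subsection{Divisors in determinantal varieties}

The following result is due to Conca, De Stefani, N\'u\~nez-Betancourt and Smirnov \cite{CDNS}. We include a proof for convenience.

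\begin{lemma}\label{lem:squarefree}
An irreducible polynomial $g\in\kk[z_1,\dots,z_m]$ whose monomials are all square-free defines a strongly $F$-regular hypersurface.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Write $g=z_iu+v$, with $u,v$ independent of $z_i$. We claim that $cu+v$ is reducible for only finitely many $c\in\kk$. A factorization splits the variables into two disjoint sets. If the same splitting occurred for infinitely many $c$, then $u$ and $v$ would span a space of tensors of rank at most one for that splitting. They would then share one of the two non-constant factors, contrary to the irreducibility of $g$.

By induction, the general fibers of each coordinate function on the hypersurface are strongly $F$-regular. This property deforms for Gorenstein rings \cite[Theorem 4.2]{HH}, so it fails at only finitely many points.

Translate such a point to the origin, with maximal ideal $\mathfrak{m}$; the monomials of $g$ remain square-free. As $g$ is irreducible and $m\geq2$, one of its monomials omits a variable $z_i$. This monomial is a vertex of the Newton polytope, so its $(p-1)$-th power occurs in $g^{p-1}$. Hence $z_ig^{p-1}\notin\mathfrak{m}^{[p]}$. The local ring of the hypersurface becomes strongly $F$-regular after inverting $z_i$. By the criterion of Fedder and Glassbrenner \cite{Fedder}, \cite{Gla}, it is strongly $F$-regular, a contradiction.
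\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introhyp}]
For any power $q$ of $p$, the coefficient of $(T_1T_2)^{q-1}$ is an $\SL(2)$-invariant functional on $\kk[T_1,T_2]$. Indeed, the ideal $(T_1^q,T_2^q)$ is stable, and the quotient is one-dimensional in degree $2q-2$. Now $f$ is the coefficient of $(T_1T_2)^{p^2-1}$ in
\begin{equation}\label{eq:product}
\prod_{i=1}^\ell(x_iT_1+y_iT_2),
\end{equation}
so $f$ is $\SL(2)$-invariant. A proper factor of $f$ would be an invariant that is multilinear in a proper, non-empty set of columns. Every $K$ of size $\ell/2$ would then contain exactly half of that set, which is impossible. So $f$ is irreducible, and $X$ is strongly $F$-regular by Lemma \ref{lem:squarefree}.

Let $V\subset W$ be the spaces of $2\times\ell$ and $n\times\ell$ matrices, and let $G=\GL(n)$. Both spaces are good, and the ideal $f\cdot\kk[V]$ has a good filtration. Hence $G\cdot X$ is good by \cite[Theorem 1.3]{Lor}, and it is pseudo-rational by Corollary \ref{cor:gor}.

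Put $\Gr=\Gr(2,\ell)$, and let $Y\subset\Gr$ be the integral hypersurface of degree $\ell/2$ defined by $f$. Let $Z^\circ\subset G\cdot X$ be the open set of matrices of rank $2$. Taking row spaces identifies $Z^\circ$ with an open subset of the total space of $\mc{R}^{\oplus n}|_Y$, whose complement has codimension $n-1\geq2$. In particular, $\OO_Y$ is a direct summand of the direct image of $\OO_{Z^\circ}$.

Suppose that $G\cdot X$ is $F$-pure. Being affine, it is Frobenius split, and hence so are $Z^\circ$ and $Y$. A splitting of $Y$ gives a map $F_*\OO_{\Gr}\to\OO_Y$. It lifts to $\phi\colon F_*\OO_{\Gr}\to\OO_{\Gr}$, since
\[
\Ext^1(F_*\OO_{\Gr},\OO(-Y))=H^1\bigl(\Gr,\omega_{\Gr}^{1-p}(-pY)\bigr)=0.
\]
The lift satisfies $\phi(1)=1$ and preserves the ideal of $Y$. It therefore corresponds to a section of $\omega_{\Gr}^{1-p}=\OO(\ell(p-1))$ that vanishes on $Y$ \cite[Section 1.3]{BK}. This section is an invariant polynomial $fh$ of degree $2\ell(p-1)$, with $h\in\kk[V]^{\SL(2)}$.

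Let $\Theta\colon\kk[V]\to\kk[x_1,y_1,x_2,y_2]$ be the map that takes the coefficient of $\prod_{i\geq3}(x_iy_i)^{p-1}$. It is $\SL(2)$-equivariant, by the first observation of the proof with $q=p$. On the chart of $\Gr$ where the first two columns form the identity matrix, the equation $\phi(1)=1$ shows that $\Theta(fh)\neq0$.

On the other hand, $\Theta(x_1\cdots x_\ell\,h)$ has degree $4(p-1)$ and torus weight $\pm\ell$. Since $\ell>4(p-1)$, it is zero. By (\ref{eq:product}), the polynomial $f$ lies in the span of the $\SL(2)$-translates of $x_1\cdots x_\ell$. Hence $\Theta(fh)=0$. This contradiction shows that $G\cdot X$ is not $F$-pure.

Finally, $\omega_{Z^\circ}$ is the pull-back of $\OO(n-\ell/2)$, which is trivial for $n=p^2-1$. The complement of $Z^\circ$ in $G\cdot X$ has codimension at least $n+\ell-4\geq2$. As $G\cdot X$ is normal and Cohen--Macaulay, it is Gorenstein for this $n$. Not being $F$-pure, it is not $F$-rational.
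\end{proof}

\end{document}
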